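\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HL}{\mathcal{S}}
\allowdisplaybreaks

\title[The ARZ model in the stop-and-go regime]
{Many particle and zero relaxation limits of the Aw-Rascle-Zhang model in the stop-and-go regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35L65, 90B20. Secondary: 34K13, 35F21.}
\keywords{Aw-Rascle-Zhang model, many particle limit, relaxation, subcharacteristic condition, jamitons, fundamental diagram.}

\begin{document}

\begin{abstract}
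We study the macroscopic limit of the Aw-Rascle-Zhang (ARZ) traffic model with relaxation, and of its follow-the-leader version, without the subcharacteristic condition. We prove that every solution is enclosed, up to an explicit error, between the solutions of two first order models. One has the equilibrium flux and the other a smaller explicit flux. All limits obey the resulting set-valued fundamental diagram, and every point of the diagram is attained by exact solutions, both continuum and discrete. We deduce a necessary and sufficient condition for the validity of the first order limit, which can be strictly stronger than linear stability. No $\mathbf{BV}$ bound is assumed, and the particle system may contain vacuum.
\end{abstract}

\maketitle

\section{Introduction}

With a relaxation term, the Aw-Rascle-Zhang (ARZ) model of vehicular traffic \cite{AR,Greenberg,Zhang} is the system of balance laws
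\begin{equation}\label{eq:ARZ}
\begin{cases}
\rho_t+(\rho\,v)_x=0,\\[2pt]
(\rho\,w)_t+(\rho\,v\,w)_x=\dfrac{\rho}{\eps}\,[V(\rho)-v],
\end{cases}
\qquad w\doteq v+p(\rho).
\end{equation}
Here $\rho\in[0,R]$ is the \emph{density}, $v$ the \emph{velocity}, $p$ the \emph{pressure}, $V$ the \emph{equilibrium velocity} and $\eps>0$ the \emph{relaxation time}. The corresponding \emph{follow-the-leader} system \cite{AKMR}, for vehicles of mass $\kappa>0$, is
\begin{equation}\label{eq:FTL}
\dot x_i=v_i,\qquad \dot w_i=\frac{V(\rho_i)-v_i}{\eps},\qquad
\rho_i\doteq\frac{\kappa}{x_{i+1}-x_i},\qquad w_i\doteq v_i+p(\rho_i).
\end{equation}

Observing a long road for a long time amounts to letting $\eps$ and $\kappa$ tend to zero. The formal limit is the Lighthill-Whitham-Richards (LWR) model
\begin{equation}\label{eq:LWR}
\rho_t+Q(\rho)_x=0,\qquad Q(\rho)\doteq\rho\,V(\rho).
\end{equation}
However, the uniform state of density $\rho$ is linearly stable for \eqref{eq:ARZ} only under the \emph{subcharacteristic condition}
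\begin{equation}\label{eq:SCC}
p'(\rho)+V'(\rho)\ge0 .
\end{equation}
Where \eqref{eq:SCC} fails, perturbations grow at a rate of order $1/\eps$, and simulations show stop-and-go waves of finite amplitude \cite{Flynn,Redux,RRS}. This is the regime in which \eqref{eq:ARZ} is used to describe phantom jams and the scatter of measured flow rates.

Our purpose is to find the macroscopic law that holds when \eqref{eq:SCC} is not assumed. It involves a second flux and a set-valued fundamental diagram,
\begin{gather}
Q_*(\rho)\doteq\min_{\rho\le r\le R}J_r(\rho),\qquad
J_r(\rho)\doteq\rho\,V(r)+r\,p'(r)\,(r-\rho),\label{eq:Qstar}\\
\mathcal F\doteq\{(\rho,q)\colon 0\le\rho\le R,\ Q_*(\rho)\le q\le Q(\rho)\}.\notag
\end{gather}
Theorems~\ref{thm:sandwich} and~\ref{thm:main} below give the following.
\begin{itemize}
\item The cumulative distribution of vehicles lies between those of the LWR models with fluxes $Q$ and $Q_*$. For Lipschitz $p$ the error is of order $\sqrt{\eps+\kappa}$ on bounded time intervals. This holds for all solutions of \eqref{eq:FTL}, with or without vacuum, and for all entropy solutions of \eqref{eq:ARZ} without vacuum, whose states lie in the natural invariant region. No relation between $\eps$ and $\kappa$ is needed.
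\item In every limit the density and the flow rate belong to $\mathcal F$. Conversely, every point of $\mathcal F$ is a limit of solutions of \eqref{eq:ARZ}, and also of solutions of \eqref{eq:FTL} whenever $\kappa/\eps\to0$.
\item The limit is the entropy solution of \eqref{eq:LWR} for all data whose macroscopic density lies in a given interval if and only if $Q_*=Q$ on that interval.
\end{itemize}
Thus $\mathcal F$ is exactly the fundamental diagram of the model. We do not determine which point of $\mathcal F$ is selected by a typical small perturbation of an unstable state. When $\kappa/\eps$ stays away from zero our bounds remain valid, but we do not claim that $Q_*$ is then optimal.

Without relaxation, Di Francesco, Fagioli and Rosini \cite{DFR} proved that the particle system converges to a weak solution of the ARZ model, building on \cite{DR}, and left the model with relaxation for later study. Colombo, Guerra and Marcellini \cite{CGM} recently proved uniqueness of that limit away from vacuum. Relaxation limits under the subcharacteristic condition go back to \cite{CLL,Liu}; for \eqref{eq:ARZ} see Goatin and Laurent-Brouty \cite{GL}. Violation of the condition was studied in \cite{JK} by means of a weakly nonlinear approximation.

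The work closest to ours is that of Seibold, Flynn, Kasimov and Rosales \cite{SFKR}. They built set-valued diagrams from the traveling waves of \eqref{eq:ARZ}, called \emph{jamitons}, and showed that these waves carry no more flow than uniform traffic. The lines $J_r$ and their envelope are due to them. They also pointed out that no rigorous description of general solutions was known when \eqref{eq:SCC} fails. We prove that the envelope constrains \emph{all} solutions: no solution, however irregular, has a lower mean flow than the slowest train of jamitons with the same mean density. To our knowledge this is new.

Our method differs from the $\mathbf{BV}$ and entropy methods of these papers, because oscillations really persist in the limit. We use the two shifted positions $x_i+\eps v_i$ and $x_i+\eps w_i$. Variables of this type were used in \cite{FIM,FS} to make overdamped second order systems order preserving. No such property is available here. Nevertheless, the minimum of two suitable functions of these variables satisfies a minimum principle, with flux $Q_*$. For the converse we show that every jamiton is approximated by exact periodic waves of \eqref{eq:FTL}. These are canard cycles, in the sense of \cite{Canard}, of a delay equation. For oscillating solutions of the optimal velocity model see \cite{GSW,IM}.

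Section~\ref{sec:pre} contains the assumptions and the notions of solution. In Section~\ref{sec:comp} we compare arbitrary solutions with the two first order models. In Section~\ref{sec:waves} we construct the waves and identify the limit. Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:pre}

\subsection{The ARZ model with relaxation}

We assume that $p\in\mathbf{C^0}([0,R])\cap\mathbf{C^2}(]0,R])$, $V\in\mathbf{C^2}([0,R])$, and
\begin{gather}
p(0)=0,\qquad p'>0,\qquad 2p'+\rho\,p''>0,\qquad Q''<0\qquad\text{on }]0,R],\label{eq:H1}\\
\rho^{1-\gamma}p'\ \text{ and }\ \rho^2p''\ \text{ are bounded, for some }\gamma\in\,]0,1],\label{eq:H2}\\
V(\rho)+p(\rho)\le V(R)+p(R)\qquad\text{on }[0,R].\label{eq:H3}
\end{gather}
The conditions \eqref{eq:H1} are the usual ones \cite{RRS,SFKR}, and they imply that $V$ is decreasing. Condition \eqref{eq:H3} says that the equilibrium curve lies in
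\[
\mathcal D\doteq\{(\rho,v)\colon 0\le\rho\le R,\ v\ge V(R),\ v+p(\rho)\le V(R)+p(R)\}.
\]
If $V(R)=0$, this is the set of states with nonnegative speed whose marker $w$ does not exceed that of a standing queue. In Sections~\ref{sec:pre} and~\ref{sec:comp}, $C$ denotes constants depending only on $p$, $V$, $R$ and $\gamma$.

\begin{example}
The laws $p=c\,\rho^a$ with $a>0$ satisfy the conditions on $p$ in \eqref{eq:H1} and \eqref{eq:H2}. So does the law $p=c\,[\rho/(\rho_m-\rho)]^{1/2}$ used in \cite{RRS,SFKR}, for every $R<\rho_m$. In the latter case \eqref{eq:H3} holds as soon as $R$ is close to $\rho_m$.
\end{example}

Away from vacuum we use the mass coordinate $y$, which gives an equivalent formulation \cite{Wagner}. For $s=1/\rho\ge s_*\doteq1/R$ set
\[
h(s)\doteq-p(1/s),\qquad U(s)\doteq V(1/s).
\]
Then $h',U'>0$ and $h'',U''<0$, and \eqref{eq:ARZ} becomes
\begin{equation}\label{eq:Lag}
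s_t=v_y,\qquad \eps\,w_t=U(s)-v,\qquad v=w+h(s).
\end{equation}
We use the standard entropies of this system, see \cite{BR}.

\begin{definition}[Entropy solutions]
A pair $(s,w)\in\mathbf{C^0}(\R_+;\mathbf{L^1_{loc}}(\R))$, bounded on bounded time intervals and with $(1/s,v)\in\mathcal D$, is an entropy solution if it solves \eqref{eq:Lag} in distributions and
\begin{equation}\label{eq:entropy}
\partial_t\mathcal E(s,w)-\partial_y\mathcal Q(v)\le\mathcal E_w(s,w)\,\frac{U(s)-v}{\eps}
\end{equation}
for all $\mathbf{C^1}$ functions $\mathcal E$, $\mathcal Q$ with $\mathcal Q$ convex and $\mathcal E_s=\mathcal Q'(w+h(s))$.
\end{definition}

The position is a Lipschitz function $X(t,y)$ with $X_y=s$ and $X_t=v$. The \emph{counting function} $N(t,\cdot)$ is the inverse of $X(t,\cdot)$, so that $N_x=\rho$ and $N_t=-\rho\,v$. Our estimates will not depend on $\sup s$.

\subsection{Follow-the-leader model}

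The index $i$ ranges over a finite or infinite interval $I\subseteq\mathbb Z$ containing $0$. If $I$ has a largest element, this is the \emph{leader}, and we set $\rho_i=0$ for it. With $\lambda_i\doteq\rho_i^2p'(\rho_i)/\kappa$, system \eqref{eq:FTL} reads
\begin{equation}\label{eq:FTL2}
\dot\rho_i=-\frac{\rho_i^2}{\kappa}\,(v_{i+1}-v_i),\qquad
\dot v_i=\lambda_i\,(v_{i+1}-v_i)+\frac{V(\rho_i)-v_i}{\eps}.
\end{equation}
For the leader, terms containing the index $i+1$ are always omitted.

\begin{lemma}[Discrete minimum principle]\label{lem:min}
Let the functions $\Phi_i$ be Lipschitz on $[0,T]$ uniformly in $i$, with $\Phi_i(0)\ge0$. Assume that $\dot\Phi_i\ge c_i(t)\,(\Phi_{i+1}-\Phi_i)$ a.e.\ on $\{\Phi_i<0\}$, where $0\le c_i(t)\le\bar c$. Then $\Phi_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
The function $f\doteq\sup_i\max\{-\Phi_i,0\}$ is bounded and satisfies $f(t)\le\bar c\int_0^tf$. Hence it vanishes.
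\end{proof}

\begin{lemma}[Invariant region]
If $(\rho_i,v_i)(0)\in\mathcal D$ for all $i$, then \eqref{eq:FTL} has a unique global solution with $(\rho_i,v_i)(t)\in\mathcal D$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
For $\rho>R$ extend $V$ by $V(R)$, and $p$ as an increasing $\mathbf{C^2}$ function. By \eqref{eq:H2}, system \eqref{eq:FTL2} is a locally Lipschitz equation in $\ell^\infty$, and positive densities remain positive. Lemma~\ref{lem:min} gives $v_i\ge V(R)$. Suppose that $w_i>V(R)+p(R)$ at some time. Then $V(\rho_i)-v_i\le0$, by \eqref{eq:H3} if $\rho_i\le R$ and by the bound on $v_i$ otherwise. Hence $w_i\le V(R)+p(R)$ at all times, which implies $\rho_i\le R$ and global existence.
\end{proof}

The counting function $N(t,\cdot)$ is now the piecewise affine interpolation of $N(t,x_i(t))=i\kappa$, constant outside the convex hull of the particles. Thus $N_x=\sum_i\rho_i\,\chi_{[x_i,x_{i+1}[}$.

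By a \emph{flow with parameters $(\eps,\kappa)$} we mean a solution of \eqref{eq:FTL} with states in $\mathcal D$ if $\kappa>0$, and an entropy solution if $\kappa=0$. In both cases $0\le N_x\le R$ and $|N_t|\le C$.

\subsection{The two first order models}

Let $\mathcal U\doteq\{r\in\,]0,R]\colon p'(r)+V'(r)<0\}$ be the set of unstable densities. By \eqref{eq:H3}, $R\notin\mathcal U$. In \eqref{eq:Qstar} we set $r\,p'(r)=0$ at $r=0$.

\begin{lemma}[The lower flux]\label{lem:Q}
We have $Q_*=\min\{Q,\inf_{r\in\mathcal U}J_r\}$. In particular $Q_*$ is concave and Lipschitz, and $Q_*(0)=0$. Moreover $Q_*<Q$ on $\mathcal U$. If $\rho\le r$ and $J_r(\rho)<Q(\rho)$, then $r\in\mathcal U$.
\end{lemma}

\begin{proof}
The affine function $J_r$ equals $Q$ at $r$, and its slope is $Q'(r)-r\,[p'(r)+V'(r)]$. By concavity, $J_r\ge Q$ on $[r,R]$ if $r\in\mathcal U$, and on $[0,r]$ otherwise. This proves the formula and the last statement. Finally, $\partial_rJ_r(\rho)=\rho\,[p'(\rho)+V'(\rho)]$ at $r=\rho$.
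\end{proof}

Let $F$ be concave and Lipschitz on $[0,R]$ with $F(0)=0$, and let $\bar N$ be Lipschitz with $0\le\bar N'\le R$. The Hopf-Lax formula is
\begin{equation}\label{eq:HL}
\HL^F_t\bar N(x)\doteq\max_{|\xi|\le{\rm Lip}(F)}\left[\bar N(x-\xi t)-t\,F^\sharp(\xi)\right],\qquad
F^\sharp(\xi)\doteq\max_{0\le\rho\le R}[F(\rho)-\xi\rho].
\end{equation}
We use the following classical facts \cite{Evans,KR,Kruzhkov}. The function $\HL^F_t\bar N(x)$ is Lipschitz in $(t,x)$ and solves $N_t+F(N_x)=0$ a.e. Its $x$-derivative belongs to $\mathbf{C^0}(\R_+;\mathbf{L^1_{loc}})$ and is the Kruzhkov solution of $\rho_t+F(\rho)_x=0$ with datum $\bar N'$. It takes values between the essential infimum and supremum of $\bar N'$. Taking $\xi={\rm Lip}(F)$ in \eqref{eq:HL} also gives $\HL^F_t\bar N\ge\inf\bar N$.

\section{The comparison with first order models}\label{sec:comp}

Fix a flow, and set $\bar N\doteq N(0,\cdot)$ and $\mu\doteq\eps+\kappa$. Fix also a smooth even probability density $\omega$, supported in $[-1,1]$ and nonincreasing on $\R_+$. For $\ell\ge\mu$ let $\omega_\ell\doteq\omega(\cdot/\ell)/\ell$.

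Note that a \emph{lower} bound on $N$ is an \emph{upper} bound on the mass that has passed a point.

\begin{proposition}[Upper bound on the flow rate]\label{prop:upper}
For all $t\ge0$,
\[N(t)\ge\HL^Q_t\bar N-C\,(\ell+t\mu/\ell).\]
\end{proposition}

\begin{proof}
Let $\kappa>0$ and $Z_i\doteq x_i+\eps w_i$, so that $\dot Z_i=V(\rho_i)$. With $H_\ell(x)\doteq\int_{-\infty}^x\omega_\ell$, define
\[
M(t,x)\doteq\kappa\sum_{i\in I}\left[H_\ell(x-Z_i(t))-\chi_{\{i<0\}}\right].
\]
Since $|Z_i-x_i|\le C\eps$ and $x_{i+1}-x_i\ge\kappa/R$, we have $|M-N|\le C\ell$. Fix $|\xi|\le{\rm Lip}(Q)$ and put $L\doteq Q^\sharp(\xi)\ge0$. Then
\[
M_t+\xi M_x=-\sum_i\kappa\,[V(\rho_i)-\xi]\,\omega_\ell(x-Z_i).
\]
If $L=0$, then $V\le\xi$ and the right hand side is nonnegative. If $L>0$, the definition of $L$ gives
\[
\kappa\,[V(\rho_i)-\xi]\le L\,d_i',\qquad d_i'\doteq\min\{x_{i+1}-x_i,\ C\kappa/L\},
\]
with $d_i'=C\kappa/L$ for the leader. The intervals $[x_i,x_i+d_i'[$ are disjoint, and each lies within distance $\nu\doteq C\eps+C\kappa/L$ of its $Z_i$. Therefore
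\[
\sum_id_i'\,\omega_\ell(x-Z_i)\le\int_\R\max_{|u|\le\nu}\omega_\ell(x'+u)\dd x'=1+2\nu\,\omega_\ell(0).
\]
In both cases $M_t+\xi M_x\ge-Q^\sharp(\xi)-C\mu/\ell$. We integrate along the line of speed $\xi$ ending at $(t,x)$, and maximize over $\xi$.

For $\kappa=0$ the proof is the same, with $Z\doteq X+\eps w$ and $\int\dd y$ in place of $\kappa\sum_i$. Indeed $Z_t-\xi=U(s)-\xi\le L\,s$, and $s\dd y=\dd X$.
\end{proof}

For the opposite bound we use the barrier
\[
n(t,\cdot)\doteq\omega_\ell*\HL^{Q_*}_t\bar N+R\,\ell .
\]
Both $n$ and $n_x$ are of class $\mathbf{C^1}$, and $0\le n-\HL^{Q_*}_t\bar N\le2R\ell$. Since $Q_*$ is concave, Jensen's inequality gives the first of the estimates
\begin{equation}\label{eq:barrier}
n_t+Q_*(n_x)\ge0,\qquad0\le n_x\le R,\qquad|n_t|\le C,\qquad|n_{xx}|+|n_{tx}|\le C/\ell .
\end{equation}

\begin{proposition}[Lower bound on the flow rate: particles]\label{prop:part}
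If $\kappa>0$, then for all $t\ge0$
\begin{equation}\label{eq:lower}
N(t)\le\HL^{Q_*}_t\bar N+C\left(\ell+t\,(\mu/\ell)^\gamma\right).
\end{equation}
\end{proposition}

\begin{proof}
Set $r_i(t)\doteq n_x(t,x_i(t))$, so that $|\dot r_i|\le C/\ell$, and
\begin{align*}
A_i&\doteq n(t,x_i)-i\kappa+\eps\,r_i\,v_i,\\
B_i&\doteq n(t,x_i)-i\kappa+\eps\,r_i\,[w_i-p(r_i)],\qquad\Phi_i\doteq\min\{A_i,B_i\}.
\end{align*}
Then $B_i-A_i=\eps\,r_i\,[p(\rho_i)-p(r_i)]$. Below, $n_t$ is evaluated at $(t,x_i)$, and $e\doteq(\mu/\ell)^\gamma\ge\eps/\ell$.

Suppose first that $\rho_i\le r_i$, which is always true for the leader. Then $\Phi_i=B_i$. Since $r\mapsto r\,p(r)$ is $\mathbf{C^1}$ on $[0,R]$ and $V$ is decreasing,
\[
\dot B_i\ge n_t+r_iv_i+r_i\,[V(\rho_i)-v_i]-Ce\ge n_t+Q(r_i)-Ce\ge-Ce .
\]

Suppose next that $\rho_i>r_i$. Then $\Phi_i=A_i$, and by \eqref{eq:FTL2}
\[
\dot A_i\ge n_t+r_iV(\rho_i)+\lambda_i\,\eps\,r_i\,(v_{i+1}-v_i)-Ce .
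\]
Let $d_i\doteq x_{i+1}-x_i=\kappa/\rho_i$. On $[x_i,x_{i+1}]$ we have $|n_x-r_i|\le C\min\{1,d_i/\ell\}$. Hence
\[
\left|A_{i+1}-A_i-(r_id_i-\kappa)-\eps\,r_i\,(v_{i+1}-v_i)\right|\le C\,d_i\left[(d_i/\ell)^\gamma+\eps/\ell\right].
\]
As $\lambda_id_i=\rho_i\,p'(\rho_i)\le C\rho_i^\gamma$, the right hand side multiplied by $\lambda_i$ is at most $Ce$. Moreover $\lambda_i(\kappa-r_id_i)=\rho_i\,p'(\rho_i)\,(\rho_i-r_i)$. We obtain
\[
\dot A_i\ge n_t+J_{\rho_i}(r_i)+\lambda_i\,(A_{i+1}-A_i)-Ce\ge\lambda_i\,(\Phi_{i+1}-\Phi_i)-Ce ,
\]
because $J_{\rho_i}(r_i)\ge Q_*(r_i)$ for $\rho_i\ge r_i$.

For a.e.\ $t$ we have $\dot\Phi_i=\dot A_i$ on $\{\Phi_i=A_i\}$ and $\dot\Phi_i=\dot B_i$ on $\{\Phi_i=B_i\}$. Also $\Phi_i(0)\ge-C\eps$, since $n(0)\ge\bar N$. Lemma~\ref{lem:min} applies to $\Phi_i+C\eps+Cet$ and yields
\[n(t,x_i(t))\ge i\kappa-C\eps-Cet.\]
Since $n$ is nondecreasing in $x$, this gives \eqref{eq:lower} at every point lying to the right of some particle. At any other point $N=\inf\bar N\le n$.
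\end{proof}

\begin{proposition}[Lower bound on the flow rate: continuum]\label{prop:cont}
Estimate \eqref{eq:lower} holds also if $\kappa=0$.
\end{proposition}

\begin{proof}
We work on $[0,T]\times\R$, where $s\le\bar s$. Constants $C_*$ may depend on $\eps$, $\ell$, $T$ and $\bar s$. Set
\[
r(t,y)\doteq n_x(t,X(t,y)),\qquad k(t,y)\doteq\frac{y-n(t,X)-C_0\,(\eps+t\eps/\ell)}{\eps\,r},
\]
where $C_0$ will be chosen large, depending only on the model. We have $r\ge1/\bar s$, because $\bar N'\ge1/\bar s$. Also $y-n(t,X)\le Ct$. Hence $k$ is locally Lipschitz and $k\le C_*$. Define
\[
A\doteq(k-v)^+,\qquad B\doteq(k-w+p(r))^+ .
\]
For $C_0$ large both vanish at $t=0$. It suffices to prove that $A=0$, since $k\le v$ means $N\le n+C(\eps+t\eps/\ell)$.

With $\rho=1/s$, differentiation gives
\begin{equation}\label{eq:k}
\begin{aligned}
\eps\,r\,(k_t-w_t)&=-n_t-rV(\rho)-C_0\,\eps/\ell-\eps\,k\,r_t,\\
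\eps\,r\,k_y&=1-r\,s-\eps\,k\,r_y .
\end{aligned}
\end{equation}
Here $|r_t|+h'(s)\,|r_y|\le C/\ell$, because $s\,h'(s)=\rho\,p'(\rho)$ is bounded.

On $\{B>0\}$ we have $|k|\le C+B$. By \eqref{eq:barrier} and \eqref{eq:k}, for $C_0$ large,
\[
\eps\,r\,B_t\le r\,[V(r)-V(\rho)]+C_*B .
\]
The bracket is positive only if $\rho>r$. In that case $p(\rho)-p(r)=k-v-B\le A$, and so $\rho-r\le C_*A$. Therefore
\begin{equation}\label{eq:B}
\partial_tB^2\le C_*\,(A^2+B^2).
\end{equation}

On $\{A>0\}$ we have $|k|\le C+A$, and similarly
\begin{equation}\label{eq:A}
\eps\,r\,[k_t-w_t-h'(s)\,k_y]\le Q_*(r)-J_\rho(r)+C_*A\le C_*\,(A+B).
\end{equation}
To justify the last step, note that $J_\rho(r)\ge Q_*(r)$ if $\rho\ge r$. If $\rho<r$, then $J_\rho(r)\ge Q(r)-C(r-\rho)$ and $p(r)-p(\rho)\le B$.

Let $\tilde h$ be equal to $h$ on $[s_*,\bar s]$ and to its tangent line beyond $\bar s$. For each constant $k'$, the functions
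\[
\mathcal E(s,w,k')\doteq\int_s^\infty\big(k'-w-\tilde h(u)\big)^+\dd u,\qquad\mathcal Q(v,k')\doteq\tfrac12\big[(k'-v)^+\big]^2
\]
are admissible in \eqref{eq:entropy}. Test that inequality with $\varphi(t,y)\,\omega_\nu(k(t,y)-k')$, where $\varphi\ge0$, integrate in $k'$, and let $\nu\to0$. Evaluating $\mathcal E$ and $\mathcal Q$ at $k'=k(t,y)$ and using $\mathcal E_w=-\mathcal E_{k'}$, we find
\[
\partial_t\mathcal E-\partial_y\mathcal Q\le\mathcal E_{k'}\,(k_t-w_t)-A\,k_y .
\]
On $\{A>0\}$ we have $\mathcal E_{k'}=\tilde h^{-1}(k-w)-s$, and elsewhere $\mathcal E_{k'}=0$. Hence
\[
0\le\mathcal E_{k'}\le C_*A,\qquad|A-h'(s)\,\mathcal E_{k'}|\le C_*A^2,\qquad A^2\le C_*\mathcal E .
\]
Since $k_y$ is bounded on $\{A>0\}$, estimates \eqref{eq:B} and \eqref{eq:A} show that $E\doteq\mathcal E+B^2$ satisfies
\[
\partial_tE-\partial_y\mathcal Q\le C_*E,\qquad0\le\mathcal Q\le C_*E .
\]
The function $E$ is bounded, continuous in time with values in $\mathbf{L^1_{loc}}$, and zero at $t=0$. Integration against ${\rm e}^{-|y|}$ and Gronwall's lemma give $E=0$.
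\end{proof}

\begin{theorem}[Two-sided estimate]\label{thm:sandwich}
Assume \eqref{eq:H1}--\eqref{eq:H3}. For all $\eps>0$ and $\kappa\ge0$, every flow with parameters $(\eps,\kappa)$ satisfies, for all $t\ge0$,
\[
\HL^Q_t\bar N-C\,\ell(t)\le N(t)\le\HL^{Q_*}_t\bar N+C\,\ell(t),
\]
where $\bar N=N(0,\cdot)$, $\mu=\eps+\kappa$ and $\ell(t)\doteq\mu+(\mu^\gamma\,t)^{1/(1+\gamma)}$.

In particular, suppose that $\bar N(x)-\bar\rho\,x$ is bounded, as on a ring road with mean density $\bar\rho$. Then all limit points as $t\to\infty$ of the mean flow rate $[N(0,x)-N(t,x)]/t$ lie in $[Q_*(\bar\rho),Q(\bar\rho)]$.
\end{theorem}

\begin{proof}
For fixed $t$, apply Propositions~\ref{prop:upper}--\ref{prop:cont} with $\ell=\ell(t)$, and note that $t\mu/\ell\le t(\mu/\ell)^\gamma\le\ell$. The last statement follows from $\HL^F_t(\bar\rho\,x)=\bar\rho\,x-tF(\bar\rho)$ and $\ell(t)=o(t)$.
\end{proof}

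\section{Stop-and-go waves and the macroscopic limit}\label{sec:waves}

\subsection{Jamitons}\label{sub:jam}

We recall the construction of \cite{Redux,SFKR}. Fix $r\in\mathcal U$ and set
\begin{gather*}
\sigma\doteq1/r,\qquad m\doteq h'(\sigma)<U'(\sigma),\qquad b_0\doteq U(\sigma)-m\sigma,\\
g(s)\doteq U(s)-ms-b_0,\qquad\psi(s)\doteq ms+b_0-h(s).
\end{gather*}
Then $J_r(\rho)=m+b_0\,\rho$. The strictly concave function $g$ has two simple zeros $\sigma<s_M$ and is positive between them. The strictly convex function $\psi$ has its minimum at $\sigma$. Hence $g/\psi'$ extends to a continuous positive function on $[s_*,s_M[$.

Choose $s_2\in\,]\sigma,s_M[$. By \eqref{eq:H3},
\[\psi(s_2)<U(s_2)-h(s_2)\le U(s_*)-h(s_*)<\psi(s_*).\]
So there is a unique $s_1\in\,]s_*,\sigma[$ with $\psi(s_1)=\psi(s_2)$. Let $S(z)$ be the periodic function that decreases from $s_2$ to $s_1$ according to
\begin{equation}\label{eq:ODE}
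S'=-g(S)/\psi'(S)
\end{equation}
and then jumps back to $s_2$. The functions
\begin{equation}\label{eq:jam}
s=S(z),\qquad v=mS(z)+b_0,\qquad w=\psi(S(z)),\qquad z\doteq-(t+y/m)/\eps,
\end{equation}
solve \eqref{eq:Lag}. Across a jump $w$ is continuous and $s$ decreases with $y$. This is the entropy condition for the convex flux $-h$, so \eqref{eq:entropy} holds. The states lie in $\mathcal D$, since $v\ge ms_1+b_0>U(s_1)$ and $w\le\psi(s_2)$.

The period and the mean of $S$ are
\[
P=\int_{s_1}^{s_2}\frac{\psi'}{g}\dd s,\qquad\bar S=\frac1P\int_{s_1}^{s_2}s\,\frac{\psi'}{g}\dd s .
\]
The mean is continuous in $s_2$ and tends to $\sigma$ as $s_2\to\sigma$. It tends to $s_M$ as $s_2\to s_M$, because $\psi'/g$ is not integrable there. Thus \emph{$\bar S$ takes every value in $]\sigma,s_M[$}.

\subsection{Discrete jamitons}

Let $\delta\doteq\kappa/(m\eps)$ and $\av f(z)\doteq\frac1\delta\int_{z-\delta}^zf$. For a constant $b$, consider the system
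\begin{equation}\label{eq:D}
ms+b=\av v,\qquad w=v-h(s),\qquad w'=v-U(s).
\end{equation}
A periodic solution of \eqref{eq:D} gives a solution of \eqref{eq:FTL} with $I=\mathbb Z$, namely
\begin{equation}\label{eq:xi}
x_i(t)\doteq\eps\int_{-t/\eps-i\delta}^0v\dd z-\eps\,i\,\delta\,b .
\end{equation}
Indeed, $v_i$, $w_i$ and $1/\rho_i$ are the values of $v$, $w$ and $s$ at $z=-t/\eps-i\delta$.

\begin{proposition}[Discrete jamitons]\label{prop:wave}
Let $S$ be a jamiton as above. For every sufficiently small $\delta$ there are $b$ and a periodic solution of \eqref{eq:D} with $(1/s,v)\in\mathcal D$. As $\delta\to0$, we have $b\to b_0$, the period tends to $P$, and the mean of $s$ tends to $\bar S$.
\end{proposition}

\begin{proof}
We follow a solution through one cycle, and tune $b$ so that its descent ends at $s_1$. A \emph{window} is an interval of length $\delta$. Constants may now depend on the jamiton, but not on $\delta$.

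\smallskip\emph{Step 1. Setting.}
Put $g_b\doteq g+b_0-b$, $\psi_b\doteq\psi+b-b_0$, $a\doteq-s'$ and $\alpha\doteq-v'$. From \eqref{eq:D},
\begin{gather}
w-\psi_b(s)=v-\av v,\qquad-w'=g_b(s)+\av v-v,\label{eq:I1}\\
m\,a=\av\alpha=\frac{v(z-\delta)-v(z)}{\delta},\qquad\alpha=h'(s)\,a-w' .\label{eq:I2}
\end{gather}
We choose constants in the following order.
\begin{itemize}
\item Fix $s_0\in\,]\sigma,s_2[$ with $U'(s_0)>m$, and $s_3\in\,]s_2,s_M[$. Let $s_0'\doteq(\sigma+s_0)/2$.
\item Fix $\theta<1$ and $\beta,c_1,C_2>0$ such that $h'\le\theta m$ and $2c_1\le g_b\le C_2$ on $[s_0',s_3]$ whenever $|b-b_0|\le\beta$. Let $C_1\doteq2C_2/(1-\theta)$.
\item Fix $\eta>0$ with $[s_1-\eta,s_1+\eta]\subset\,]s_*,\sigma[$, so small that for each $\Lambda$ in this interval the other root $\Lambda^*$ of $\psi=\psi(\Lambda)$ lies in $]s_0,s_3[$.
\item Fix $c_0\in\,]0,c_1/m[$ such that
\begin{equation}\label{eq:c0}
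\begin{gathered}
\Gamma\doteq U'+c_0h''>m\ \text{ on }[s_*,s_0],\qquad c_0\psi'\le g\ \text{ on }[\sigma,s_0],\\
c_0h'<-g\ \text{ on }[s_1-\eta,s_1+\eta].
\end{gathered}
\end{equation}
\end{itemize}
Modify $h$ and $U$ outside $[s_*,s_3]$ so that they are $\mathbf{C^2}$ on $\R$, with bounded first and second derivatives and $h'>0$. Then \eqref{eq:D} is the delay equation
\begin{equation}\label{eq:delay}
v'(z)=h'(s)\,\frac{v(z)-v(z-\delta)}{m\delta}+v-U(s),\qquad s=\frac{\av v-b}{m}.
\end{equation}
It has unique global solutions, which depend continuously on $b$ and on the history. We take $|b-b_0|\le\beta$ and the history $v=b+\phi$ on $[-\delta,0]$, with $\phi$ in
\[
\mathcal K\doteq\{\phi\text{ Lipschitz on }[-\delta,0]\colon\av\phi(0)=ms_0,\ c_1\le-\phi'\le C_1\}.
\]
This set is convex and compact in $\mathbf{C^0}$, and $s(0)=s_0$. On intervals $[0,z]$ of bounded length where $s$ is bounded, the equation $w'=w+h(s)-U(s)$ bounds $w$, $w'$ and $v$ uniformly in $\delta$. On their subintervals, \eqref{eq:I1} then gives
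\begin{equation}\label{eq:I3}
\int_{z'}^{z''}[w-\psi_b(s)]\dd z=\int_{z'}^{z''}[v-\av v]\dd z=O(\delta).
\end{equation}

We record a persistence property, valid for small $\delta$.
\begin{itemize}
\item[(P)] If $c_1\le\alpha\le C_1$ on a window at whose right end $s\in[s_0',s_3]$, then these bounds persist until $s$ has decreased to $s_0'$.
\end{itemize}
Indeed, $\alpha=h'(s)\av\alpha/m+g_b(s)+\av v-v$. If the bounds hold on a window, then at its right end $2c_1\le\alpha\le\theta C_1+C_2+C_1\delta<C_1$.

\smallskip\emph{Step 2. The end of the descent.}
Let $z_1$ be the first time at which $a=c_0$ or $s=s_1-\eta$, and put $\Lambda\doteq s(z_1)$. Then $z_1\le s_0/c_0$, and by (P) the time $z_1$ is bounded away from zero. For $z\ge\delta$, differentiating the first identity in \eqref{eq:I2} gives
\[
m\delta\,a'(z)=[h'(s)\,a](z)-[h'(s)\,a](z-\delta)+m\delta\,a(z)-\int_{z-\delta}^zU'(s)\,a .
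\]
Let $u\doteq c_0-a$. Suppose that $a(z-\delta)\ge c_0$ and that $s\in[s_*,s_0]$ on $[z-\delta,z]$. Using $h'(s(z-\delta))-h'(s(z))=\int_{z-\delta}^zh''(s)\,a$ and $\Gamma>m$, we get
\begin{equation}\label{eq:u}
m\delta\,u'(z)>[h'(s)+m\delta]\,u(z)-\int_{z-\delta}^z\Gamma(s)\,u .
\end{equation}
In particular $a'(z_1)<0$ if $a(z_1)=c_0$. Both stopping conditions are therefore met transversally, and $z_1$ and $\Lambda$ are continuous functions of $(\phi,b)$.

Assume that $\Lambda>s_1-\eta$, so that $a(z_1)=c_0$. Then $v(z_1-\delta)-v(z_1)=m\delta c_0$. Since $w$ is Lipschitz and $s$ is monotone, $s$ and $v$ have oscillation $O(\delta)$ on $[z_1-\delta,z_1]$. From \eqref{eq:I1}, and from $mc_0=\av{h'(s)\,a-w'}(z_1)$ with $a\ge c_0$ on this window, we obtain
\begin{equation}\label{eq:end}
w(z_1)=\psi_b(\Lambda)+O(\delta),\qquad g_b(\Lambda)\le c_0\,\psi'(\Lambda)+O(\delta).
\end{equation}

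\smallskip\emph{Step 3. The descent as $\delta\to0$.}
Take a sequence of such solutions with $\delta\to0$. Along a subsequence, $(b,\Lambda,z_1)\to(\hat b,\hat\Lambda,\hat z)$, and on $[0,\hat z[$ we have $w\to\hat w$ locally uniformly and $s\to\hat s$ pointwise, by Helly's theorem. By \eqref{eq:I1} and \eqref{eq:I3}, almost everywhere
\[
\hat w=\psi_{\hat b}(\hat s),\qquad\hat w'=-g_{\hat b}(\hat s),\qquad\hat s'\le-c_0 .
\]
We claim the following.
\begin{itemize}
\item[(a)] If $\hat\Lambda<\sigma$, then $\hat b\le b_0$.
\item[(b)] If moreover $\Lambda>s_1-\eta$ along the sequence, then $\hat b=b_0$, and $\hat s$ solves \eqref{eq:ODE} from $s_0$ down to $\hat\Lambda$.
\end{itemize}
As long as $s\ge\sigma+\nu$, with $\nu>0$ fixed, $h'(s)/m$ stays below a constant smaller than $1$. Then \eqref{eq:I2} bounds $\alpha$ from above, uniformly in $\delta$. So if $\hat\Lambda<\sigma$, the function $\hat s$ is locally Lipschitz up to a time $z_\sigma\le\hat z$ at which it tends to $\sigma$. It follows that $g_{\hat b}\ge c_0\psi'$ on $]\sigma,s_0]$. Hence $b_0-\hat b=g_{\hat b}(\sigma)\ge0$, which is (a).

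In case (b), \eqref{eq:end} gives $\hat w(\hat z)=\psi_{\hat b}(\hat\Lambda)>\hat w(z_\sigma)$, so $z_\sigma<\hat z$. Since $\psi$ is injective on $[s_*,\sigma]$, the function $\hat s$ is continuous at and after $z_\sigma$, and tends to $\hat\Lambda$ at $\hat z$. Thus $\hat w$ is $\mathbf{C^1}$ with an interior minimum at $z_\sigma$, which forces $g_{\hat b}(\sigma)=0$. As $\hat s$ is strictly decreasing, (b) follows.

We deduce that for small $\delta$ and all $\phi\in\mathcal K$,
\begin{equation}\label{eq:signs}
\Lambda>s_1\ \text{ if }b=b_0+\beta,\qquad\Lambda=s_1-\eta\ \text{ if }b=b_0-\beta .
\end{equation}
The first statement follows from (a). If the second failed along a sequence, \eqref{eq:end} and \eqref{eq:c0} would exclude $\hat\Lambda\in[\sigma,s_0]$, and (b) would give a contradiction.

\smallskip\emph{Step 4. The jump.}
Consider a sequence as in Step 3 with $|\Lambda-s_1|\le\eta/2$. Then $\hat b=b_0$. We claim that there is a time $z_4=z_1+o(1)$ with
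\begin{equation}\label{eq:jump}
s(z_4)\to\hat\Lambda^*,\qquad c_1\le\alpha\le C_1\ \text{ on }[z_4-\delta,z_4],
\end{equation}
and that $\hat\Lambda-o(1)\le s\le s_3$ on $[z_1,z_4]$.

By \eqref{eq:delay} and Gronwall's lemma, $v$ and $s$ have oscillation $O(\delta)$ also on $[z_1,z_1+\delta]$. So \eqref{eq:u} holds there. As long as $u$ is nondecreasing on $[z_1,z]$, the right hand side of \eqref{eq:u} is at least $[h'(s)-O(\delta)]\,u(z)\ge0$. Hence $u$ increases, and $a\le c_0$ on $[z_1,z_1+\delta]$.

By \eqref{eq:c0} we can fix $\nu>0$ with $\hat\Lambda+\nu<\sigma$ such that, in the box $|s-\hat\Lambda|\le\nu$, $|w-\psi(\hat\Lambda)|\le\nu$,
\[w'=w+h(s)-U(s)>c_0\,h'(s)\ge c>0 .\]
While the solution stays in this box, the identity $ma=\av{h'(s)\,a-w'}$ keeps $a<0$ for $z\ge z_1+\delta$. Thus $s\ge\Lambda-O(\delta)$, and by \eqref{eq:end}
\[w-\psi_b(s)\ge c\,(z-z_1)-O(\delta).\]
By \eqref{eq:I3} the solution leaves the box at a time $z_2=z_1+O(\sqrt\delta)$. Since $w$ is Lipschitz, $s(z_2)=\hat\Lambda+\nu$.

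By \eqref{eq:delay}, the functions $\zeta\mapsto s(z_2+\delta\zeta)$ are bounded and equi-Lipschitz on compact subsets of $[-1,\infty[$. A subsequence converges to a function $\Sigma$ with
\[
\Sigma(\zeta)=\int_{\zeta-1}^\zeta f(\Sigma)\quad\text{for }\zeta\ge0,\qquad f(s)\doteq\frac{\psi(\hat\Lambda)+h(s)-b_0}{m}.
\]
On $[-1,0]$ it takes values in $[\hat\Lambda,\hat\Lambda+\nu]$, and $\Sigma(0)=\hat\Lambda+\nu$. The function $f$ is increasing, it fixes $\hat\Lambda$ and $\hat\Lambda^*$, and $f(s)>s$ between them. Looking at the first time at which a bound would be reached, we find $\hat\Lambda<\Sigma<\hat\Lambda^*$ for $\zeta\ge0$, and then $\Sigma\ge\min_{[0,1]}\Sigma$. Since $\liminf\Sigma\ge f(\liminf\Sigma)$, we conclude that $\Sigma\to\hat\Lambda^*$.

Fix a small interval $\mathcal J\subset\,]s_0,s_3[$ centered at $\hat\Lambda^*$. By the above, $s\in\mathcal J$ on a window ending at some $z_3=z_2+O(\delta)$. The map $f$ sends $\mathcal J$ into its interior, and $w=\psi(\hat\Lambda)+o(1)$ up to the time $z_4\doteq z_3+\sqrt\delta$. So the equation $ms+b=\av{w+h(s)}$ keeps $s$ in $\mathcal J$ until $z_4$.

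If $\mathcal J$ is small enough, then during this time $-w'$ is close to $g(\hat\Lambda^*)$ and lies in $[\frac32c_1,\frac32C_2]$. By \eqref{eq:I2}, the maximal distance of $\alpha$ from $[\frac32c_1,\frac34C_1]$ then shrinks by the factor $\theta$ from each window to the next. It is initially $O(1/\delta)$, and there are about $\delta^{-1/2}$ windows. This proves the bounds on $\alpha$ in \eqref{eq:jump}. Now \eqref{eq:I1} gives $\psi_b(s(z_4))=w(z_4)+O(\delta)$, and \eqref{eq:jump} follows.

\smallskip\emph{Step 5. Closing the cycle.}
After $z_4$, property (P) applies and $s$ decreases to $s_0$. By \eqref{eq:I1} and \eqref{eq:I3}, it converges to the solution of \eqref{eq:ODE} from $\hat\Lambda^*$ down to $s_0$.

Fix $\tau>0$ with $\tau C_1/m<\min\Lambda^*-s_0$, the minimum being over $|\Lambda-s_1|\le\eta$. The sequence in Step 4 was arbitrary. Hence, for small $\delta$ and all $(\phi,b)$ with $|\Lambda-s_1|\le\eta/2$, we have $s(z_1+\tau)>s_0$. Moreover, at the first later time $z_*$ with $s=s_0$ the crossing is transversal, and
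\[\Pi(\phi,b)\doteq[v(z_*+\cdot)-b]\big|_{[-\delta,0]}\in\mathcal K .\]
The map $\Pi$ is therefore continuous on this set of $(\phi,b)$.

Let $\chi\doteq(1-2|\Lambda-s_1|/\eta)^+$, and let $\pi$ be the projection of $\R$ onto $[b_0-\beta,b_0+\beta]$. The map
\[
(\phi,b)\longmapsto\big(\chi\,\Pi(\phi,b)+(1-\chi)\,\phi,\ \pi(b-\Lambda+s_1)\big),
\]
whose first component is $\phi$ where $\chi=0$, is continuous from $\mathcal K\times[b_0-\beta,b_0+\beta]$ to itself. By Schauder's theorem it has a fixed point. By \eqref{eq:signs}, $b$ is not an endpoint there. Hence $\Lambda=s_1$, $\chi=1$ and $\Pi(\phi,b)=\phi$, so the solution has period $z_*$.

Steps 3--5 show that $s\in[s_*,s_3]$, so the modification of $h$ and $U$ plays no role. They also show that $b\to b_0$, that $z_*\to P$, and that $s$ converges a.e.\ to a translate of $S$.

Finally, at a minimum point of $v$ we have $\alpha=0$ and $a\ge0$, so $v\ge U(s)\ge V(R)$ by \eqref{eq:I2}. At a maximum point of $w$ we have $w=U(s)-h(s)\le V(R)+p(R)$. Thus the states lie in $\mathcal D$.
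\end{proof}

\subsection{The limit}

Combining the two-sided estimate with these waves gives the main theorem.

\begin{theorem}[Macroscopic limit]\label{thm:main}
Assume \eqref{eq:H1}--\eqref{eq:H3}. Let $\eps_j>0$ and $\kappa_j\ge0$ tend to zero. Denote by $N_j$ the counting functions of flows with parameters $(\eps_j,\kappa_j)$, and by $\rho_j\doteq\partial_xN_j$ their densities.
\begin{enumerate}
\item[(i)] Let $N_j(0)\to\bar N$ locally uniformly. Then $(N_j)$ is relatively compact for locally uniform convergence. Every limit $N$ satisfies
\begin{equation}\label{eq:limit}
\HL^Q_tN(t_0)\le N(t_0+t)\le\HL^{Q_*}_tN(t_0)\qquad\text{for all }t_0,t\ge0,
\end{equation}
and $(\rho,q)\doteq(N_x,-N_t)$ belongs to $\mathcal F$ a.e. Along the corresponding subsequence, $\rho_j\to\rho$ strongly in $\mathbf{L^1_{loc}}$ on the set $\{q=Q(\rho)\}$.
\item[(ii)] Let $\kappa_j/\eps_j\to0$; the case $\kappa_j=0$ is included. Then for every $(\rho,q)\in\mathcal F$ there are flows with $N_j\to\rho\,x-q\,t$ locally uniformly.
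\item[(iii)] Let $\mathcal I\subseteq[0,R]$ be a closed interval. If $Q_*=Q$ on $\mathcal I$, and $\bar N'$ in {\rm(i)} takes values in $\mathcal I$, then $N_j\to\HL^Q_t\bar N$, and $\rho_j$ converges in $\mathbf{L^1_{loc}}(\R_+\times\R)$ to the Kruzhkov solution of \eqref{eq:LWR}. If $Q_*\not\equiv Q$ on $\mathcal I$ and $\kappa_j/\eps_j\to0$, then $N_j\to\HL^Q_t\bar N$ fails for some flows with constant $\bar N'\in\mathcal I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functions $N_j$ are equi-Lipschitz. Theorem~\ref{thm:sandwich}, applied from time $t_0$, gives \eqref{eq:limit} in the limit, since \eqref{eq:HL} involves only a bounded set of points. If $N$ is differentiable at $(t_0,x_0)$, then
\[\HL^F_tN(t_0)(x_0)=N(t_0,x_0)-t\,F(\rho)+o(t).\]
So \eqref{eq:limit} yields $Q_*(\rho)\le q\le Q(\rho)$ there.

We next show that $Q(\rho_j)\rightharpoonup q$. Let $\varphi\in\mathbf{C^1_c}(]0,\infty[\times\R)$ and $\kappa_j>0$. The function $\kappa_j\sum_i[\chi_{\{Z_i\le x\}}-\chi_{\{i<0\}}]$ differs from $N_j$ by $o(1)$, and $\dot Z_i=V(\rho_i)$. Hence
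\begin{align*}
\iint N_j\,\varphi_t\dd x\dd t&=\int\kappa_j\sum_iV(\rho_i)\,\varphi(t,Z_i)\dd t+o(1)\\
&=\iint Q(\rho_j)\,\varphi\dd x\dd t+o(1).
\end{align*}
In the last step we replaced $\varphi(t,Z_i)$ by the mean of $\varphi$ over $[x_i,x_{i+1}]$, or by zero for the leader. Each of the $O(1/\kappa_j)$ relevant indices contributes an error $O(\kappa_j[\eps_j+\min\{1,x_{i+1}-x_i\}])$, and these errors add up to $O(\eps_j+\kappa_j)$. For $\kappa_j=0$ the sum is an integral in $y$, and we only replace $Z$ by $X$.

Consequently the nonnegative functions $Q(\rho)+Q'(\rho)(\rho_j-\rho)-Q(\rho_j)$ converge weakly-$*$ to $Q(\rho)-q$. Strict concavity of $Q$ gives the strong convergence on $\{q=Q(\rho)\}$.

(ii) If $q=Q(\rho)$, take uniform equilibrium flows with positive densities tending to $\rho$. Otherwise $\rho>0$, and by continuity there is $r\in\,]\rho,R]$ with $J_r(\rho)=q<Q(\rho)$. By Lemma~\ref{lem:Q}, $r\in\mathcal U$. In the notation of Section~\ref{sub:jam}, $g(1/\rho)>0$, that is, $1/\rho\in\,]\sigma,s_M[$. Choose the jamiton with $\bar S=1/\rho$. Its mean velocity is $m/\rho+b_0=q/\rho$.

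If $\kappa_j=0$, use \eqref{eq:jam} with $X(0,0)=0$, for which $X=(y+qt)/\rho+O(\eps_j)$. If $\kappa_j>0$, use \eqref{eq:xi} and Proposition~\ref{prop:wave} with $\delta=\kappa_j/(m\eps_j)$, for $j$ large. Let $\bar s_j$ be the mean of $s$ and $b_j$ the value of $b$. Then
\[
x_i(t)=\bar s_j\,i\kappa_j+(m\bar s_j+b_j)\,t+O(\eps_j),\qquad\bar s_j\to1/\rho,\qquad b_j\to b_0 .
\]
In both cases $N_j\to\rho\,x-q\,t$.

(iii) If $Q_*=Q$ on $\mathcal I$, the Kruzhkov solutions for the two fluxes coincide, and so $\HL^Q_t\bar N=\HL^{Q_*}_t\bar N$. By (i), this is the only possible limit, and $q=Q(\rho)$ a.e. Otherwise apply (ii) to $(\rho,Q_*(\rho))$, with $\rho\in\mathcal I$ and $Q_*(\rho)<Q(\rho)$.
\end{proof}

If \eqref{eq:SCC} holds everywhere, then $Q_*=Q$ by Lemma~\ref{lem:Q}, and Theorem~\ref{thm:sandwich} is an error estimate for the LWR limit. If it fails somewhere, the LWR limit fails even for a fixed car-following law, provided that the fixed ratio $\kappa/\eps$ is small. Indeed, the waves of Proposition~\ref{prop:wave} then give limit states close to any prescribed point of $\mathcal F$ below the graph of $Q$.

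\section{Examples}\label{sec:ex}

\begin{example}[An explicit diagram]
Let $R=1$, $V=1-\rho$ and $p=\rho^2$. Then $\mathcal U=\,]0,1/2[$ and $J_r(\rho)-Q(\rho)=(r-\rho)(2r^2-\rho)$. Hence $Q_*=Q$ on $[1/2,1]$. For $\rho<1/2$ the minimum in \eqref{eq:Qstar} is attained at $r=(2\rho+\sqrt{4\rho^2+6\rho})/6$.
\end{example}

\begin{example}[Linear stability is not sufficient]
Let $R=1$, $V=1-\rho^4$ and $p=\rho/2+\rho^{12}$. Conditions \eqref{eq:H1}--\eqref{eq:H3} hold, and $p'+V'>0$ on $[0,1/2]$. On the other hand,
\[
J_r(\rho)-Q(\rho)=(r-\rho)\left[\frac r2+12\,r^{12}-\rho\,(r^3+r^2\rho+r\rho^2+\rho^3)\right].
\]
For $\rho=1/2$ and $r=3/5$ the bracket is less than $0.327-0.335<0$. So the density $1/2$ is strictly linearly stable, and yet it supports limits with flow rate below $Q(1/2)$. The equality $Q_*(\rho)=Q(\rho)$ is what excludes such metastable states.
\end{example}

\begin{example}[Failure without oscillations]
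Let $r\in\mathcal U$. In \eqref{eq:jam} take $S=\sigma$ for $z\ge0$, and let $S$ solve \eqref{eq:ODE} for $z<0$, so that $S(-\infty)=s_M$. This is a monotone Lipschitz solution of \eqref{eq:Lag} with states in $\mathcal D$. As $\eps\to0$ it converges strongly to a jump between equilibrium states, with density $r$ on the left and $1/s_M<r$ on the right. This jump violates the entropy condition for \eqref{eq:LWR}. Thus, whenever \eqref{eq:SCC} fails somewhere, the Kruzhkov solution need not be the limit even for monotone, strongly convergent data.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKMR} A.~Aw, A.~Klar, T.~Materne and M.~Rascle, \emph{Derivation of continuum traffic flow models from microscopic follow-the-leader models}, SIAM J. Appl. Math. 63 (2002), 259--278.

\bibitem{AR} A.~Aw and M.~Rascle, \emph{Resurrection of ``second order'' models of traffic flow}, SIAM J. Appl. Math. 60 (2000), 916--938.

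\bibitem{BR} P.~Bagnerini and M.~Rascle, \emph{A multiclass homogenized hyperbolic model of traffic flow}, SIAM J. Math. Anal. 35 (2003), 949--973.

\bibitem{Canard} E.~Beno\^it, J.-L.~Callot, F.~Diener and M.~Diener, \emph{Chasse au canard}, Collect. Math. 32 (1981), 37--119.

\bibitem{CLL} G.-Q.~Chen, C.~D.~Levermore and T.-P.~Liu, \emph{Hyperbolic conservation laws with stiff relaxation terms and entropy}, Comm. Pure Appl. Math. 47 (1994), 787--830.

\bibitem{CGM} R.~M.~Colombo, G.~Guerra and F.~Marcellini, \emph{Existence and uniqueness of solutions through micro-macro limits in general traffic models}, arXiv:2612.13121.

\bibitem{DFR} M.~Di Francesco, S.~Fagioli and M.~D.~Rosini, \emph{Many particle approximation of the Aw-Rascle-Zhang second order model for vehicular traffic}, Math. Biosci. Eng. 14 (2017), 127--141; arXiv:1511.02700.

\bibitem{DR} M.~Di Francesco and M.~D.~Rosini, \emph{Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit}, Arch. Ration. Mech. Anal. 217 (2015), 831--871.

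\bibitem{Evans} L.~C.~Evans, \emph{Partial Differential Equations}, 2nd ed., Amer. Math. Soc., 2010.

\bibitem{Flynn} M.~R.~Flynn, A.~R.~Kasimov, J.-C.~Nave, R.~R.~Rosales and B.~Seibold, \emph{Self-sustained nonlinear waves in traffic flow}, Phys. Rev. E 79 (2009), 056113.

\bibitem{FIM} N.~Forcadel, C.~Imbert and R.~Monneau, \emph{Homogenization of accelerated Frenkel-Kontorova models with $n$ types of particles}, Trans. Amer. Math. Soc. 364 (2012), 6187--6227.

\bibitem{FS} N.~Forcadel and W.~Salazar, \emph{Homogenization of second order discrete model and application to traffic flow}, Differential Integral Equations 28 (2015), 1039--1068.

\bibitem{GSW} I.~Gasser, G.~Sirito and B.~Werner, \emph{Bifurcation analysis of a class of `car following' traffic models}, Phys. D 197 (2004), 222--241.

\bibitem{GL} P.~Goatin and N.~Laurent-Brouty, \emph{The zero relaxation limit for the Aw-Rascle-Zhang traffic flow model}, Z. Angew. Math. Phys. 70 (2019), no.~31.

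\bibitem{Greenberg} J.~M.~Greenberg, \emph{Extensions and amplifications of a traffic model of Aw and Rascle}, SIAM J. Appl. Math. 62 (2001), 729--745.

\bibitem{Redux} J.~M.~Greenberg, \emph{Congestion redux}, SIAM J. Appl. Math. 64 (2004), 1175--1185.

\bibitem{IM} K.~Ikeda and T.~Miyaji, \emph{Rigorous construction of stop-and-go waves in the optimal velocity model via a difference-differential equation}, arXiv:2605.15629.

\bibitem{JK} S.~Jin and M.~A.~Katsoulakis, \emph{Hyperbolic systems with supercharacteristic relaxations and roll waves}, SIAM J. Appl. Math. 61 (2000), 273--292.

\bibitem{KR} K.~H.~Karlsen and N.~H.~Risebro, \emph{A note on front tracking and the equivalence between viscosity solutions of Hamilton-Jacobi equations and entropy solutions of scalar conservation laws}, Nonlinear Anal. 50 (2002), 455--469.

\bibitem{Kruzhkov} S.~N.~Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. 10 (1970), 217--243.

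\bibitem{Liu} T.-P.~Liu, \emph{Hyperbolic conservation laws with relaxation}, Comm. Math. Phys. 108 (1987), 153--175.

\bibitem{RRS} R.~Ramadan, R.~R.~Rosales and B.~Seibold, \emph{Structural properties of the stability of jamitons}, arXiv:1912.04416.

\bibitem{SFKR} B.~Seibold, M.~R.~Flynn, A.~R.~Kasimov and R.~R.~Rosales, \emph{Constructing set-valued fundamental diagrams from jamiton solutions in second order traffic models}, Netw. Heterog. Media 8 (2013), 745--772.

\bibitem{Wagner} D.~H.~Wagner, \emph{Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions}, J. Differential Equations 68 (1987), 118--136.

\bibitem{Zhang} H.~M.~Zhang, \emph{A non-equilibrium traffic model devoid of gas-like behavior}, Transp. Res. B 36 (2002), 275--290.

\end{thebibliography}

\end{document}
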